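\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{mcy}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sha}{\mathord}{mcy}{"58}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sel}{\operatorname{Sel}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{\textbf{Positive rational points on the K3 surfaces of Knight's problem}}
\author{Claude}
\date{Autonomous unpublished manuscript}
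\maketitle

\begin{abstract}
We determine all integers of the form $(x_1+x_2+x_3+x_4)(x_1^{-1}+x_2^{-1}+x_3^{-1}+x_4^{-1})$ with positive integers $x_i$. This answers a question of Bremner, Guy and Nowakowski. Besides the two families of exceptions found by Bremner and Tho, there is exactly one more. It is governed by the three-square theorem and begins with $10000$ and $15376$. All other integers $n\geq16$ are represented. The proof uses descent on an elliptic K3 surface, a result on prime values of binary forms, and the recent $2$-converse theorem. With $k\geq5$ variables, every rational number $n\geq k^2$ is represented.
\end{abstract}

\section{Introduction}

Let $X$ be a smooth projective variety over $\Q$. The reciprocity law of class field theory confines the rational points of $X$ to its Brauer--Manin set:
$$X(\Q)\subseteq X(\mathbf{A}_\Q)^{\mathrm{Br}}\subseteq X(\mathbf{A}_\Q).$$
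This can keep $X(\Q)$ away from a whole connected component of $X(\R)$, even when $X(\Q)$ is infinite. For K3 surfaces, Skorobogatov \cite{Sk} conjectured that $X(\Q)$ is dense in the Brauer--Manin set. Every real component which is not excluded by reciprocity should then contain a rational point.

A concrete instance of this question goes back to Melvyn Knight, who asked which integers are the product of the sum of three integers and the sum of their reciprocals (see \cite[D28]{Guy}). Bremner, Guy and Nowakowski \cite{BGN} studied this by means of elliptic curves. They also considered the equation in four variables
\begin{equation}\label{eq:main}
(x_1+x_2+x_3+x_4)\left(\frac1{x_1}+\frac1{x_2}+\frac1{x_3}+\frac1{x_4}\right)=n.
\end{equation}
On setting $x_4=1$ it becomes a surface of degree $(2,2,2)$ in $(\mathbb{P}^1)^3$, which for $n>16$ is birational to a K3 surface (see \cite{Ve}). We call $n$ \textbf{representable} if \eqref{eq:main} has a solution in positive rational numbers, or equivalently in positive integers. By the Cauchy--Schwarz inequality this requires $n\geq16$.

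It was observed in \cite{BGN} that \eqref{eq:main} always has infinitely many solutions if signs are allowed, and it was suggested there that every integer $n\geq16$ is representable. Bremner and Tho disproved this by a reciprocity argument.

\begin{theorem}[\cite{BT}]\label{thm:BT}
Let $m$ be an integer with $m\not\equiv2\pmod4$. Then $4m^2$ and $4m^2+4$ are not representable.
\end{theorem}

Their computations suggested that these might be the only exceptions. Our main result gives the complete answer, which involves one further family.

\begin{theorem}\label{thm:main}
An integer $n\geq16$ is representable if and only if it has neither of the following forms:
\begin{enumerate}
\item[(a)] $n=4m^2$ or $n=4m^2+4$, where $m\not\equiv2\pmod4$;
\item[(b)] $n=16m^2$, where $m$ is odd and $m^2-1=4^i(8j+7)$ for some integers $i,j\geq0$.
\end{enumerate}
\end{theorem}

The first members of family (b) are $10000$, $15376$ and $24336$. The existence proof also applies to rational $n$, and this settles the problem in any larger number of variables.

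\begin{theorem}\label{thm:rat}
Let $n>16$ be a rational number such that none of $n$, $n-4$, $n(n-4)$ is a square. Then $n$ is representable.
\end{theorem}

\begin{corollary}\label{cor:k}
Let $k\geq5$. Every rational number $n\geq k^2$ is equal to $(x_1+\dots+x_k)(x_1^{-1}+\dots+x_k^{-1})$ for some positive integers $x_i$.
\end{corollary}

To produce solutions, we write down an elliptic fibration with a section of order $2$, and we find a fibre whose Selmer groups are as small as possible. This method is due to Swinnerton-Dyer; see \cite{CSS}, and \cite{BS} for the case of a single point of order $2$. In its original form it assumes Schinzel's hypothesis and the finiteness of Tate--Shafarevich groups.

We need neither assumption. When all the degenerate fibres are rational, it is known that Schinzel's hypothesis can be replaced by the theorem of Green, Tao and Ziegler (compare \cite{HSW}). Our fibration also degenerates over a quadratic point. We deal with it by letting the corresponding quadratic form be a product of two primes. The resulting bilinear sum is controlled by a Gowers norm, an idea which we take from Frantzikinakis--Host \cite{FH} and Green--Sawhney \cite{GS}. For the Tate--Shafarevich group we use the $2$-converse theorem \cite{OAI}. That theorem and the uniformity estimate of \cite{Le,LSS} are cited from preprints, and both are stated in Section 2. The proof that family (b) is not representable uses neither.

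The paper is organized as follows. Section 2 collects the facts on descent and on primes that we need. In Section 3 we construct the elliptic fibration and identify the points on it which give positive solutions. Section 4 contains the new obstruction, and the local points which are needed in the remaining cases. In Section 5 we carry out the descent and prove the results above. Section 6 contains some final remarks.

\medskip
\textbf{Notation.} We write $v_p$ for the $p$-adic valuation and $(a,b)_p\in\{\pm1\}$ for the Hilbert symbol. In a given field, $a\sim b$ means that $a/b$ is a nonzero square. We often identify a nonzero number with its square class. For a finite set of primes $S$, we let $\Z_S$ be the ring of $S$-integers. In Section 4, $\langle a_1,\dots,a_r\rangle$ denotes a diagonal quadratic form; elsewhere these brackets denote the subgroup generated by some square classes.

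\section{Background}

\subsection{Descent by a $2$-isogeny}

Let $A,B$ lie in a field $F$ of characteristic zero, put $B'=A^2-4B$, and assume $BB'\neq0$. The curves
$$E: y^2=x(x^2+Ax+B),\qquad E': y^2=x(x^2-2Ax+B')$$
are linked by dual $2$-isogenies $\phi:E\to E'$ and $\hat\phi:E'\to E$. There is a homomorphism $\delta:E(F)\to F^\times/F^{\times2}$ sending $(0,0)$ to $B$ and any other affine point $(x,y)$ to $x$. Let $\delta'$ be the analogous map for $E'$. We refer to \cite[X.4]{Si} for this descent.

For $p\leq\infty$ put $W_p=\delta(E(\Q_p))$ and $W_p'=\delta'(E'(\Q_p))$. By Tate's local duality, these groups are exact annihilators of each other for the Hilbert symbol. They are locally constant as functions of $(A,B)\in\Q_p^2$. Indeed, each of their elements comes from a point with $xy\neq0$. So a small perturbation can only enlarge both groups, and by duality it changes neither.

\begin{lemma}\label{lem:local}
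Let $p$ be an odd prime and $A,B\in\Z_p$.
\begin{enumerate}
\item[(i)] If $B$ is a unit, then every class in $W_p$ has even valuation. The same holds for $B'$ and $W'_p$.
\item[(ii)] If $B$ is a unit and $v_p(B')$ is odd, then $W_p=1$. If $B'$ is a unit and $v_p(B)$ is odd, then $W_p'=1$.
\item[(iii)] If $v_p(B)$ and $v_p(B')$ are odd, then $W_p=\langle B\rangle$ and $W_p'=\langle B'\rangle$.
\item[(iv)] If $v_p(B)=4$ and $A$ is a non-square unit, then every class in $W_p$ or $W_p'$ has even valuation.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(x,y)\in E(\Q_p)$ with $xy\neq0$, and put $f=x^2+Ax+B$, so that $x\sim f$. If $v_p(x)<0$, then $f\sim1$. If $B$ is a unit and $v_p(x)>0$, then $f$ is a unit. This gives (i).

In (ii), $f=(x+A/2)^2-B'/4$ has even valuation by (i), so the first term dominates and $f\sim1$. The second assertion is symmetric. Part (iii) holds because $|W_p||W_p'|=4$.

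In (iv), $B'$ is a unit, so (i) applies to $W_p'$. If $v_p(x)\in\{1,3\}$, then $xf\sim A$. If $v_p(x)\geq5$ is odd, then $v_p(xf)$ is odd. Both cases are impossible.
\end{proof}

Now let $A,B\in\Q$. Let $\Sel$ and $\Sel'$ be the groups of classes in $\Q^\times/\Q^{\times2}$ which lie in $W_p$, respectively $W_p'$, for all $p\leq\infty$. Let $\Sel_+$ be the group of positive classes in $\Sel$. Let $\Sel'_f$ be the group of classes which lie in $W'_p$ for all finite $p$.

We use the following form of the $2$-converse theorem; see \cite[Theorem 1.1]{OAI}, as quoted in \cite[Section 3]{Sun}.

\begin{theorem}\label{thm:conv}
Let $C/\Q$ be an elliptic curve with $C(\Q)[2]\neq0$. If the $2^\infty$-Selmer group of $C$ has $\Z_2$-corank at most $1$, then $\Sha(C/\Q)$ is finite.
\end{theorem}

\begin{proposition}\label{prop:egg}
Suppose that $A,B,B'$ are positive rational numbers and that $B,B'$ are not squares. If $\Sel_+=\langle B\rangle$ and $\Sel'_f=\langle B'\rangle$, then $E$ has a rational point with $x<0$.
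\end{proposition}

\begin{proof}
The roots of $x^2+Ax+B$ are real and negative. Hence $W_\infty=\R^\times/\R^{\times2}$ and $W'_\infty=1$, and $\Sel'=\langle B'\rangle$. The Greenberg--Wiles formula \cite[8.7.9]{NSW}, applied to the two pairs of dual Selmer groups, gives
$$\frac{|\Sel|}{|\Sel'|}=\prod_{p\leq\infty}\frac{|W_p|}2=2\,\frac{|\Sel_+|}{|\Sel_f'|}=2.$$
So $\Sel$ has order $4$ and contains a negative class.

We have $\Sha(E)[\phi]=\Sel'/\delta'(E'(\Q))=0$. Therefore
$$\Sha(E')[2]=\Sha(E')[\hat\phi]=\Sel/\delta(E(\Q)).$$
The common rank $\rho$ of $E$ and $E'$ satisfies $2^{\rho+2}=|\delta(E(\Q))|\,|\delta'(E'(\Q))|$. It follows that $\rho+\dim\Sha(E')[2]=1$. By Theorem \ref{thm:conv}, $\Sha(E')$ is finite. The Cassels pairing then shows that $\dim\Sha(E')[2]$ is even, hence zero. Thus $\delta(E(\Q))=\Sel$.
\end{proof}

\subsection{Primes and Gowers norms}

We need a special case of Mitsui's prime number theorem (\cite{Mi}; see also \cite{Kai}).

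\begin{theorem}\label{thm:mitsui}
Let $K\subset\R^2$ be a real quadratic field and $\mathfrak a$ a fractional ideal. Let $R\subset\R^2$ be a closed rectangle with nonempty interior and sides parallel to the axes, which does not meet the axes. Fix $C>0$. Let $m\leq(\log X)^C$ be a positive integer, and let $\alpha_0$ generate the module $\mathfrak a/m\mathfrak a$. Then the number of $\alpha\in(\alpha_0+m\mathfrak a)\cap XR$ for which $\alpha\mathfrak a^{-1}$ has prime norm is
$$\frac{I(X)}{|(\mathcal O_K/m)^\times|}+O\big(X^2e^{-c\sqrt{\log X}}\big),$$
where $c>0$, and $I(X)\asymp X^2/\log X$ does not depend on $m$ or $\alpha_0$.
\end{theorem}

Let $\Lambda'(m)=\log m$ if $m$ is prime, and $\Lambda'(m)=0$ otherwise. Let $\Lambda_z(m)=\prod_{p<z}(1-1/p)^{-1}$ if $m$ has no prime factor less than $z$, and $\Lambda_z(m)=0$ otherwise. For the Gowers norms we refer to \cite{GT}. Leng \cite[Theorem 6]{Le}, using the inverse theorem of Leng, Sah and Sawhney \cite{LSS}, proved that
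\begin{equation}\label{eq:leng}
\|\Lambda'-\Lambda_w\|_{U^s[N]}\ll_{s,C}(\log N)^{-C},\qquad w=\exp\big((\log N)^{1/10}\big),
\end{equation}
for all $s$ and $C$. (Proper prime powers, which we have omitted, contribute a negative power of $N$.) We lower the parameter $w$ by the argument of \cite[Proposition 1.2]{TT}.

\begin{lemma}\label{lem:gowers}
If $2\leq z\leq(\log N)^C$, then $\|\Lambda'-\Lambda_z\|_{U^9[N]}\ll_C z^{-1/512}$.
\end{lemma}

\begin{proof}
By \eqref{eq:leng} we may replace $\Lambda'$ by $\Lambda_w$. The $512$th power of the norm is an alternating sum, over all choices of $z_\omega\in\{z,w\}$ for $\omega\in\{0,1\}^9$, of the averages of $\prod_\omega\Lambda_{z_\omega}(x+\omega\cdot h)$. By the fundamental lemma of the sieve \cite[Chapter 6]{FI}, with level $N^{1/4}$, each average equals $\prod_{p<w}\sigma_p+O(e^{-\sqrt{\log N}})$. Here $\sigma_p$ is the corresponding average modulo $p$.

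The forms $x+\omega\cdot h$ are pairwise independent modulo $p$, so $\sigma_p=1+O(p^{-2})$. For $p<z$, the factor $\sigma_p$ does not depend on the $z_\omega$. Hence all the averages agree up to $O(1/z)$, and the alternating sum is $O(1/z)$.
\end{proof}

Finally we recall the generalized von Neumann inequality (\cite{GT}; see \cite[Section 2]{GW}). Let $N'$ be prime, and let $\psi_0,\dots,\psi_s$ be affine forms on $(\Z/N')^2$ with pairwise independent linear parts. If $|f_1|,\dots,|f_s|\leq1$, then
\begin{equation}\label{eq:vN}
\Big|\sum_{x,y\in\Z/N'}\ \prod_{i=0}^sf_i(\psi_i(x,y))\Big|\leq N'^2\,\|f_0\|_{U^s(\Z/N')}.
\end{equation}

\section{The geometry of the surfaces}

In this section $n>16$ is a rational number.

\subsection{An auxiliary model}

Consider the surface
\begin{equation}\label{eq:H}
H:\quad \beta(n-4-2\beta)=\mu+\frac1\mu+s^2\Big(\lambda+\frac1\lambda\Big),\qquad s=1+\beta,\quad \beta\lambda\mu s\neq0.
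\end{equation}

\begin{proposition}\label{prop:H}
If $H$ has a rational point with $\beta,\lambda,\mu>0$, then $n$ is representable.
\end{proposition}

\begin{proof}
Put $U=\mu+s\lambda$ and $V=\mu^{-1}+s\lambda^{-1}$, and let
$$P=\frac{s(\beta+U)}\beta,\qquad P'=\frac{s(\beta+V)}\beta,\qquad \Sigma=P+P',\qquad J=\frac P\mu+\mu P'.$$
Equation \eqref{eq:H} says that $\mu+\mu^{-1}-2=\Sigma-n$. Expanding the identity
$$\big(\beta P-s(\beta+\mu)\big)\big(\beta P'-s(\beta+\mu^{-1})\big)=s^4$$
therefore gives $J=\beta PP'/s+\Sigma-sn$. Hence
\begin{equation}\label{eq:PP}
\frac{(P+\mu P')^2}\mu=J\Sigma-(\Sigma-n)PP'=\Big(n-\frac\Sigma s\Big)(PP'-s\Sigma).
\end{equation}
Since $UV>s^2>\beta^2$, the number
$$r=1-\frac sP-\frac s{P'}=\frac{PP'-s\Sigma}{PP'}=\frac{UV-\beta^2}{(\beta+U)(\beta+V)}$$
is positive. The positive numbers
$$x_1=\frac s{P'},\qquad x_2=\frac{rP}{P+\mu P'},\qquad x_3=\frac{r\mu P'}{P+\mu P'},\qquad x_4=\frac sP$$
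have sum $1$. We have $x_1^{-1}+x_4^{-1}=\Sigma/s$, and \eqref{eq:PP} gives $x_2^{-1}+x_3^{-1}=n-\Sigma/s$.
\end{proof}

\subsection{An elliptic fibration}

Define the binary forms
\begin{align*}
L&=nu+v,\\
G&=(n^2-8n-8)u^2-4(n+4)uv-8v^2,\\
Q&=-64u^2+(n^3-16n^2+48n-128)uv-8(n^2-4n+8)v^2.
\end{align*}
The discriminant of $Q$ is $n(n-16)(n-4)^4$. By expansion one finds
\begin{equation}\label{eq:id}
vG^2-64(u+v)^4L=nu^3Q
\end{equation}
and
\begin{equation}\label{eq:values}
G(1,-1)=n(n-4),\qquad Q(1,-1)=-n(n-4)^2,\qquad Q(1,-n)=-(3n^2-8n+8)^2.
\end{equation}

On $H$ we introduce the functions $\xi=-s^2\lambda/\mu$ and $T=(1-\xi)/\beta$. Then \eqref{eq:H} becomes
\begin{equation}\label{eq:mu}
(1-\xi)\mu^2-\beta(n-4-2\beta)\mu+(1-s^4/\xi)=0.
\end{equation}
Let $\Delta$ be the discriminant of this quadratic equation in $\mu$. Using $\xi=1-T\beta$, we obtain
\begin{align*}
\frac{T^2\xi^2}{\beta^2}\,\Delta&=T^2\xi\big(\xi(n-4-2\beta)^2+4T(\beta^3+4\beta^2+6\beta+4+T)\big)\\
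&=\xi\big(4(1+nT)\xi^2+G(T,1)\xi+4(1+T)^4\big).
\end{align*}
So $H$ is birational to the pencil of curves
$$C_T:\quad \eta^2=\xi\big(4(1+nT)\xi^2+G(T,1)\xi+4(1+T)^4\big).$$
For $T=u/v$, the substitution $x=4v^4(1+nT)\xi$, $y=4v^6(1+nT)\eta$ identifies $C_T$ with the curve $E_{u,v}:y^2=x(x^2+Ax+B)$, where by \eqref{eq:id}
\begin{equation}\label{eq:AB}
A=v^2G,\qquad B=16v^3(u+v)^4L,\qquad B'=nu^3v^3Q.
\end{equation}
We call $(u,v)$ \emph{non-degenerate} if $uv(u+v)LQ\neq0$.

\begin{proposition}\label{prop:pos}
Let $u,v$ be positive rational numbers. If $E_{u,v}$ has a rational point with $x<0$, then $n$ is representable.
\end{proposition}

\begin{proof}
We have a rational point of $C_T$ with $T>0$ and $\xi<0$. Put $\beta=(1-\xi)/T>0$. Then $\Delta$ is a square or zero, so \eqref{eq:mu} has rational roots. Their product is positive. Since $\Delta\geq0$,
$$\beta^2(n-4-2\beta)^2\geq4(1-\xi)(1-s^4/\xi)>4\beta^4.$$
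Thus $|n-4-2\beta|>2\beta$. As $n>4$, this forces $n-4-2\beta>0$, so the roots $\mu$ are positive. Then $\lambda=-\xi\mu/s^2$ is positive as well, and Proposition \ref{prop:H} applies.
\end{proof}

The polynomial $Q(T,1)$ has positive discriminant, so it is positive at its maximum $T_*=(n^3-16n^2+48n-128)/128>5$. For $T\geq1$ we have $G(T,1)\geq(n^2-12n-32)T^2>0$. We may therefore fix an open convex cone $\mathcal C\subset\R^2$ around $(T_*,1)$ on which $u$, $v$, $G$ and $Q$ are positive. On this cone $A$, $B$ and $B'$ are positive.

\section{The reciprocity obstruction}

\subsection{A new family of exceptions}

We use the local theory of quadratic forms as in \cite[Chapter IV]{Se}.

\begin{theorem}\label{thm:obs}
Let $n=16m^2$ with $m$ odd. If $n$ is representable, then $m^2-1$ is not of the form $4^i(8j+7)$.
\end{theorem}

\begin{proof}
Let $(x_1,\dots,x_4)$ be a positive rational solution. Put $c=\sum x_i$ and $c'=\sum x_i^{-1}$. Then $c\sim c'$, because $cc'=n$. Let $q_0$ be the restriction of $\sum x_iz_i^2$ to the hyperplane $\sum x_iz_i=0$. Then
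$$q:=\langle x_1,x_2,x_3,x_4,-c\rangle\cong q_0\perp\langle c,-c\rangle.$$
So $q_0$ is isotropic over $\Q_p$ if and only if $q$ has Witt index $2$ over $\Q_p$. This property is unchanged if we scale the $x_i$, or replace them all by their inverses.

\medskip
\emph{Step 1: $q_0$ is isotropic over $\Q_p$ for every odd prime $p$.}

Suppose first that the valuations $v_p(x_i)$ are not all equal. Let $e$ and $e'$ be their minimum and maximum, attained on the disjoint sets of indices $I$ and $I'$. By Hensel's lemma at the vector $(1,\dots,1)$, the form $\langle x_i\rangle_{i\in I}$ is isotropic if $v_p(c)>e$, and $\langle x_i\rangle_{i\in I}\perp\langle-c\rangle$ is isotropic if $v_p(c)=e$. Likewise $\langle x_i^{-1}\rangle_{i\in I'}$ is isotropic if $v_p(c')>-e'$, and its sum with $\langle-c'\rangle$ is isotropic if $v_p(c')=-e'$. The two equalities cannot both hold, since $v_p(n)\geq0$. So $q$ has two mutually orthogonal non-degenerate isotropic subforms, and it has index $2$.

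Otherwise we may assume that the $x_i$ are units. If $v_p(c)$ is even, then $q$ is equivalent to a unimodular form of rank $5$, which has index $2$. If $v_p(c)$ is odd, then $p$ divides both $c$ and $c'$. The polynomial $\prod(Z-x_i)$ is then even modulo $p$. So the $x_i$ fall into two pairs with sum $0$ modulo $p$, and again $q$ has index $2$.

Since $q_0$ is positive definite, Hilbert reciprocity now shows that $q_0$ is anisotropic over $\Q_2$. From here on we work over $\Q_2$ and write $v=v_2$.

\medskip
\emph{Step 2: the valuations $v(x_i)$ are all equal.}

Suppose not. After scaling, their minimum is $0$ and their maximum is $M\geq1$. We have $v(c)+v(2^Mc')=4+M\geq5$. Replacing $x_i$ by $2^M/x_i$ if necessary, we may assume that $v(c)\geq3$. Exactly two of the $x_i$ are then units, so we may assume that the valuations are $(0,0,e,M)$ with $1\leq e\leq M$. Put
$$a=x_1+x_2,\qquad b=x_3+x_4,\qquad n_1=\frac{ac}{x_1x_2},\qquad n_2=\frac{bc}{x_3x_4}.$$
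Then $a+b=c$ and $n_1+n_2=n$. Three applications of $\langle x,y\rangle\cong\langle x+y,xy(x+y)\rangle$ give
$$c\,q_0\cong\langle ab,n_1,n_2\rangle.$$
We show that this form is isotropic, which is a contradiction.

If $e<M$, then $v(c')=-M$, so $v(c)=M+4$ and $v(a)=v(b)=e$. Hence $-b/a=1-c/a$ is a square. Moreover $v(n_1)\geq7$, so $n_2\sim n\sim1$. Thus $\langle ab,n_2\rangle$ is isotropic.

If $e=M$, then $v(b)\geq M+1$, so $v(a)\geq2$ and $v(n_1)\geq5$. Therefore $v(n_2)=4$, that is, $v(bc)=4+2M$. There are two cases.
\begin{enumerate}
\item[(i)] $v(a)=2$. Then $v(b)=2$, $M=1$, $v(c)=4$ and $v(n_1)=6$. So $-ab\sim1-c/a\sim5$ and $n_2\sim1-n_1/n\sim5$. Again $\langle ab,n_2\rangle$ is isotropic.
\item[(ii)] $v(a)\geq3$. Then $x_1x_2\sim-1$ and $n_1\sim-ac$. Since $ab-ac=-a^2$, we get $\langle ab,n_1\rangle\cong\langle-1,bc\rangle$. As $v(n_1)\geq6$, we have $n_2\sim1$ or $n_2\sim5$. In both cases $\langle-1,n_2\rangle$ represents every element of even valuation, and in particular $-bc$.
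\end{enumerate}

\emph{Step 3: $x_1x_2x_3x_4\sim1$.}

We may assume that the $x_i$ are units. Then $c\equiv c'\pmod8$, so $v(c)=v(c')=2$. Hence the number of $x_i$ which are $3$ modulo $4$ is even.

If this number is $2$, then $q$ is equivalent to a diagonal form with unit coefficients, of which two or three are $3$ modulo $4$. Its Hasse invariant is then $-1$. So $q\cong\langle1,-1,1,-1,\det q\rangle$, which has index $2$. This is excluded.

Therefore $x_i=\pm(1+4y_i)$ with a common sign and $y_i\in\Z_2$. Since $v(c)=2$, the sum $\sum y_i$ is even. Thus $x_1x_2x_3x_4\equiv1\pmod8$.

\medskip
The ternary form $c\,q_0$ is now anisotropic of determinant $x_1x_2x_3x_4\sim1$. It cannot represent $-1$, because the orthogonal complement would be a hyperbolic plane. On the other hand, it takes the value $n-16$ at the vector $z_i=x_i^{-1}-4/c$. Hence $n-16=16(m^2-1)$ does not lie in $-\Q_2^{\times2}$, as required.
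\end{proof}

\subsection{Existence of local points}

The descent in Section 5 needs the following local condition.

\begin{itemize}
\item[$(*)$] There are a prime $p$, an element $T\in\Q_p^\times$ and a point $(\xi,\eta)\in C_T(\Q_p)$ such that $\xi\eta\neq0$ and $(\xi,-nT)_p=-1$.
\end{itemize}

\begin{proposition}\label{prop:star}
Condition $(*)$ holds in each of the following cases:
\begin{enumerate}
\item[(1)] $n>16$ is rational and none of $n$, $n-4$, $n(n-4)$ is a square;
\item[(2)] $n$ is an odd integer;
\item[(3)] $n$ is an integer with $n\equiv20\pmod{128}$;
\item[(4)] $n=16m^2$, where $m>1$ is odd and $m^2-1$ is not of the form $4^i(8j+7)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Choose an odd prime $p$ at which $n$ and $n-4$ are non-square units. Take $T=p-1$ and $\xi=p$. By \eqref{eq:values}, the required value of $\eta^2/\xi^2$ is congruent to $n(n-4)$ modulo $p$, so it is a square. The symbol is $\leg np=-1$.

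(2) Take $p=2$, $T=n$ and $\xi=-1/2$. The required value of $\eta^2/\xi^2$ is
$$-2(1+n^2)+G(n,1)-8(1+n)^4\equiv-4+5\equiv1\pmod8.$$
The symbol is $(-2,-1)_2=-1$.

\medskip
In the last two cases it is enough to find a point of $H(\Q_2)$ with
\begin{equation}\label{eq:Hstar}
\mu\neq\pm1,\qquad(-\lambda\mu,-n\beta)_2=-1.
\end{equation}
Indeed, $\xi\sim-\lambda\mu$ is then different from $1$, so $T\neq0$. Since $(\xi,1-\xi)_2=1$, we get $(\xi,-nT)_2=-1$. Moreover $\Delta=(\mu-\mu^{-1}+s^2(\lambda-\lambda^{-1}))^2$. This is nonzero after replacing $\mu$ by $\mu^{-1}$ if necessary, and then $\eta\neq0$.

(3) Take $\beta=3/5$ and $\mu=1/3$. Equation \eqref{eq:H} becomes
$$\lambda+\lambda^{-1}=\frac{13}6+\frac{15}{64}(n-20).$$
The right side has valuation $-1$, so there is a solution $\lambda\in\Q_2$ of valuation $1$. Since $-n\beta\sim-3$, condition \eqref{eq:Hstar} holds.

(4) Put $h(y)=(y-1)^2/y$. Then \eqref{eq:H} can be written as
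$$n-16=4h(\beta)+\frac{h(\mu)+s^2h(\lambda)}\beta.$$
For $t\in8\Z_2$, the equation $h(y)=t^2$ has the solution $y=(t/2+\sqrt{1+t^2/4})^2\in1+8\Z_2$.

Suppose that $m^2\equiv1\pmod{16}$. By the three-square theorem, $n-16=t_1^2+t_2^2+t_3^2$ with $t_i\in16\Z$ and $t_2\neq0$. We solve in turn
$$h(\beta)=t_1^2/4,\qquad h(\mu)=\beta t_2^2,\qquad h(\lambda)=\beta t_3^2/s^2$$
in $1+8\Z_2$. This is possible because $\beta$ is a square and $v_2(s)=1$. The symbol in \eqref{eq:Hstar} is $(-1,-1)_2=-1$.

Otherwise $n-16=128j$ with $j$ odd. If $j\equiv3\pmod4$, take $(\beta,\lambda)=(1,5)$; we then need $h(\mu)=64(2j-1/5)$. If $j\equiv1\pmod4$, take $(\beta,\lambda)=(5,1)$; we then need $h(\mu)=64(10j-1)$. Both values lie in $64(1+8\Z_2)$, so there is a solution $\mu\in1+8\Z_2$ with $\mu\neq1$. The symbol is $(-5,-1)_2=-1$.
\end{proof}

\section{Existence of positive points}

The aim of this section is the following criterion.

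\begin{theorem}\label{thm:crit}
Let $n>16$ be rational. If $n(n-4)$ is not a square and $(*)$ holds, then $n$ is representable.
\end{theorem}

If $n(n-16)$ is a square, then $4(1+r)^2=nr$ has a positive rational root, and $(1,1,r,r)$ solves \eqref{eq:main}. So we assume that $Q$ is irreducible. Let $S_0$ be a finite set of primes which contains $2,3,5$ and for which
$$n,\quad n-1,\quad n-4,\quad n-16,\quad n^2-4n+8,\quad 3n^2-8n+8$$
are $S_0$-units. By \eqref{eq:values}, no two of the forms $u,v,u+v,L,Q$ have a common nontrivial zero modulo a prime outside $S_0$.

A \textbf{datum} consists of a finite set of primes $S\supseteq S_0$ and a non-degenerate pair $(u_p,v_p)\in\Q_p^2$ for each $p\in S$.

\subsection{Prime values of the forms}

\begin{proposition}\label{prop:primes}
Let a datum and a prime $q\in S\setminus S_0$ be given. There is a pair $(u,v)\in\Z_S^2\cap\mathcal C$, as close as we wish to $(u_p,v_p)$ for all $p\in S$, such that up to $S$-units
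$$u=p_1,\qquad v=p_2,\qquad u+v=p_3,\qquad L=p_4,\qquad Q=rr'.$$
Here $p_1,\dots,p_4,r,r'$ are distinct primes outside $S$, and $\leg rq=-1$.
\end{proposition}

\begin{proof}
Let $\theta$ be a root of $Q(T,1)$, and let $K=\Q(\theta)$, a real quadratic field. We identify $(u,v)$ with $\gamma=u-\theta v\in K$, and similarly over the completions of $\Q$. Then $Q=-64\,\mathrm N(\gamma)$. Outside $S_0$ the field $K$ is unramified and $1,\theta$ is an integral basis. Denote the four linear forms by $L_1,\dots,L_4$. We have $L_i(\gamma)=\mathrm{Tr}(\kappa_i\gamma)$ for some $\kappa_i\in K^\times$, no two of which have a rational ratio.

Let $\gamma_p\in(K\otimes\Q_p)^\times$ correspond to $(u_p,v_p)$. Let $\mathfrak a$ be the fractional ideal supported above $S$ which is generated locally by the $\gamma_p$. Let $M$ be a high power of $\prod_{p\in S}p$. Choose $\pi_0\in\mathcal O_K$ prime to $M$ whose norm is a non-residue modulo $q$. Choose $\alpha_0\in\mathfrak a$ with $\alpha_0\pi_0\equiv\gamma_p$ modulo $M\mathfrak a\otimes\Z_p$ for all $p\in S$.

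If $\alpha\in\alpha_0+M\mathfrak a$ and $\pi\in\pi_0+M\mathcal O_K$, then $\gamma=\alpha\pi$ lies in $\Z_S^2$ and is close to every $\gamma_p$. Moreover
$$L_i(\alpha\pi)=c_i\,\psi_i(\alpha\pi),$$
where $c_i$ is a fixed positive $S$-unit and $\psi_i(\alpha\pi)$ is an integer prime to $M$.

Choose a basis $e_1,e_2$ of $M\mathfrak a$ inside $\mathcal C$. We may assume that $\alpha_0$ is a positive linear combination of $e_1$ and $e_2$. Let $X$ be a large integer, and put
$$Y=(\log X)^6,\qquad z=(\log X)^{12000},\qquad \Omega=\{\alpha_0+xe_1+ye_2:x,y\in\Z\cap[1,X]\}.$$
Fix a rectangle $R$ as in Theorem \ref{thm:mitsui} inside the open parallelogram spanned by $e_1,e_2$. Let $\mathcal A\subset\Omega$ be the set of $\alpha\in(\alpha_0+M\mathfrak a)\cap XR$ for which $\alpha\mathfrak a^{-1}$ has prime norm.

Let $\mathcal B$ be the set of $\pi\in\pi_0+M\mathcal O_K$ of prime norm with both conjugates in $[Y,(1+\varepsilon)Y]$. Here $\varepsilon>0$ is fixed, and so small that $e_1\pi,e_2\pi\in\mathcal C$. By Theorem \ref{thm:mitsui}, $|\mathcal B|\gg(\log X)^{11}$. For $\pi\in\mathcal B$, each $\psi_i(\alpha\pi)$ is an affine form in $(x,y)$ with positive integer coefficients of size $O(Y)$. Its values on $\Omega$ lie in $[1,N]$, for an integer $N\asymp XY$. Put
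$$F(\alpha)=\sum_{\pi\in\mathcal B}\prod_{i=1}^4\Lambda'(\psi_i(\alpha\pi)),\qquad F_z(\alpha)=\sum_{\pi\in\mathcal B}\prod_{i=1}^4\Lambda_z(\psi_i(\alpha\pi)).$$

We first claim that
\begin{equation}\label{eq:lower}
\sum_{\alpha\in\mathcal A}F_z(\alpha)\gg|\mathcal B|X^2/\log X.
\end{equation}
Fix $\pi\in\mathcal B$. For $p\notin S$, let $g(p)$ be the proportion of generators $\alpha$ of $\mathfrak a/p\mathfrak a$ for which $p$ divides $\prod_i\psi_i(\alpha\pi)$. If $p\neq\mathrm N(\pi)$, these generators lie on four lines, so $g(p)\leq4/(p-1)\leq2/3$. If $p=\mathrm N(\pi)$, then $\alpha\pi$ is a nontrivial zero of $Q$ modulo $p$, so $g(p)=0$.

Apply the fundamental lemma of the sieve with level $z^C$, for a large constant $C$. This level is a fixed power of $\log X$, so Theorem \ref{thm:mitsui} controls all the remainder terms. We find $\gg X^2(\log X)^{-1}(\log z)^{-4}$ elements $\alpha\in\mathcal A$ for which $\prod_i\psi_i(\alpha\pi)$ has no prime factor less than $z$, uniformly in $\pi$. Each has weight $\gg(\log z)^4$. This proves \eqref{eq:lower}.

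Next we claim that
\begin{equation}\label{eq:var}
\sum_{\alpha\in\Omega}\big(F(\alpha)-F_z(\alpha)\big)^2\ll|\mathcal B|^2X^2/(\log X)^3.
\end{equation}
Expand the square as a sum over pairs $(\pi,\pi')\in\mathcal B^2$. Call a pair \emph{exceptional} if $\kappa_i\pi\in\Q\kappa_j\pi'$ for some $i,j$. Two elements of $\mathcal B$ with a rational ratio are equal, so there are at most $16|\mathcal B|$ exceptional pairs. They contribute $O(|\mathcal B|X^2(\log X)^8)$, which is acceptable.

For any other pair, the ten affine forms $\psi_i(\alpha\pi)$, $\psi_j(\alpha\pi')$, $x$, $y$ have pairwise independent linear parts. The relevant determinants are $O(Y^2)$, so this remains true modulo a prime $N'\in[2^{10}N,2^{11}N]$. By telescoping, the summand belonging to $(\pi,\pi')$ is a signed sum of eight products. In each product one factor is a value of $\Lambda'-\Lambda_z$, and the other seven are values of $\Lambda'$ or $\Lambda_z$.

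Extend these functions by zero from $[1,N]$ to $\Z/N'$, and include the two factors $1_{[1,X]}(x)$ and $1_{[1,X]}(y)$. By \eqref{eq:vN} and Lemma \ref{lem:gowers}, the pair contributes
$$\ll N^2(\log X)^7z^{-1/512}\ll X^2(\log X)^{-4}.$$
This proves \eqref{eq:var}.

By Cauchy--Schwarz, \eqref{eq:var} gives $\sum_{\alpha\in\mathcal A}|F(\alpha)-F_z(\alpha)|\ll|\mathcal B|X^2(\log X)^{-3/2}$. In view of \eqref{eq:lower}, there are $\alpha\in\mathcal A$ and $\pi\in\mathcal B$ such that the four numbers $p_i=\psi_i(\alpha\pi)$ are prime.

Put $r=\mathrm N(\pi)$ and $r'=\mathrm N(\alpha\mathfrak a^{-1})$. Then $r<r'$ for large $X$, so no prime outside $S$ divides both $u$ and $v$. Hence the six primes are distinct.
\end{proof}

\subsection{Choice of the local data}

Given a datum, let $W_p,W'_p$ be the groups attached to $E_{u_p,v_p}$, and put $Q_p=Q(u_p,v_p)$. For $c\in\Z_S^\times$ and one of our five forms $\Phi$, put
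$$[c,\Phi]=\prod_{p\in S}\big(c,\Phi(u_p,v_p)\big)_p.$$
Define two finite groups, in which $c$ runs over $\Z_S^\times/\Z_S^{\times2}$ and $j$ over $\Z/2$:
\begin{align*}
\mathcal V&=\{c:\ c>0,\ c\in W_p\text{ for all }p\in S,\ [c,u]=[c,v]=[c,Q]=1\},\\
\mathcal V'&=\{(c,j):\ c(-Q_p)^j\in W'_p\text{ for all }p\in S,\ [c,v]=[c,L]=1\}.
\end{align*}

\begin{proposition}\label{prop:datum}
Under the hypotheses of Theorem \ref{thm:crit}, there are a datum and distinct primes $q_1,q_2,q_3\in S\setminus S_0$, all congruent to $1$ modulo $8$, such that:
\begin{enumerate}
\item[(1)] $(1,1)\notin\mathcal V'$;
\item[(2)] $[n(n-4),u+v]=-1$;
\item[(3)] $q_1\in W_p'$ for all $p\in S$, and $[q_1,L]=-1$;
\item[(4)] $q_2\in W_p$ for all $p\in S$, and $[q_2,u]=-1$, $[q_2,Q]=1$;
\item[(5)] $q_3\in\mathcal V$;
\item[(6)] $\mathcal V=\langle q_3\rangle$ and $\mathcal V'$ is trivial.
\end{enumerate}
\end{proposition}

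\begin{proof}
Take $p,T,\xi$ as in $(*)$. Since $\eta\neq0$, we may perturb $T$ so that $(u_p,v_p)=(T,1)$ is non-degenerate. The class $x=(1+nT)\xi$ lies in $W_p$. We have $B'\sim nTQ_p$ and $B'\in W'_p$, so
$$(x,-Q_p)_p=(x,-nT)_p=(\xi,-nT)_p=-1.$$
Thus $-Q_p\notin W'_p$, and (1) holds for every datum containing this pair. Choose arbitrary non-degenerate pairs at the other primes of $S_0$.

Next add an odd prime $p$ at which $n(n-4)$ is a non-square unit, with any non-degenerate pair. Multiplying that pair by $p$ if necessary, we obtain (2).

\medskip
All further primes $\ell\notin S$ will be of one of two types. In both, $e$ is an $\ell$-adic unit, and the groups $W_\ell,W_\ell'$ are given by \eqref{eq:AB} and Lemma \ref{lem:local}(ii).
\begin{itemize}
\item \emph{Type I:} $(u_\ell,v_\ell)=(\ell,e)$. Then $W_\ell=1$ and $W'_\ell=\Q_\ell^\times/\Q_\ell^{\times2}$.
\item \emph{Type II:} $(u_\ell,v_\ell)=(e,\ell-ne)$. Then $L=\ell$, $W'_\ell=1$ and $W_\ell=\Q_\ell^\times/\Q_\ell^{\times2}$. By \eqref{eq:values}, $-Q_\ell$ is a square.
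\end{itemize}
In each case the other four forms are units at $\ell$. So for $c\in\Z_S^\times$, adding $\ell$ multiplies one bracket by $\leg c\ell$ and leaves the others unchanged. The bracket in question is $[c,u]$ for type I and $[c,L]$ for type II. In particular (2) is preserved.

We now add $q_1,q_2,q_3$ in turn. Each is chosen congruent to $1$ modulo $8$ and modulo all the primes already present. It is then a square at those primes, and those primes and $-1$ are squares modulo it. We take $q_1$ of type I with $e$ a non-residue, $q_2$ of type II with $e$ a non-residue, and $q_3$ of type II with $e=1$.

The brackets of $q_i$ can be read off at $q_i$ itself. At $q_1$ we have $L\equiv e$. At $q_2$ we have $u=e$ and $Q\sim-1$. At $q_3$ we have $u=1$, $v\equiv-n$ and $Q\sim-1$. This gives (3), (4) and (5).

\medskip
It remains to show that if (6) fails, we can decrease $|\mathcal V||\mathcal V'|$ while keeping (1)--(5). We use the following consequence of Hilbert reciprocity. For any datum and any $c,c'\in\Z_S^\times$ with $c>0$ and $[c,Q]=1$, we have
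\begin{equation}\label{eq:rec}
\prod_{p\in S}\big(c,c'(-Q_p)^j\big)_p=1.
\end{equation}

Suppose that $c\in\mathcal V\setminus\langle q_3\rangle$. By (4) and (5), $c\notin\langle q_2,q_3\rangle$. So there is a prime $\ell\notin S$ with $\leg c\ell=-1$ and $\leg{q_2}\ell=\leg{q_3}\ell=1$. Add it as a prime of type I. Conditions (1)--(5) persist. The new $\mathcal V$ consists of the old elements which are squares modulo $\ell$, so it is smaller.

Let $(c',j)$ lie in the new $\mathcal V'$, and apply \eqref{eq:rec} to the enlarged datum. The factors at the old primes are trivial by duality, so $v_\ell(c')$ is even. Hence $(c',j)$ lies in the old $\mathcal V'$.

Suppose instead that $(c',j)\in\mathcal V'$ is nontrivial. By (1) and (3), $c'\notin\langle q_1\rangle$. Add a prime $\ell$ of type II with $\leg{c'}\ell=-1$ and $\leg{q_1}\ell=1$. Again (1)--(5) persist. The new $\mathcal V'$ consists of the old elements whose first entry is a square modulo $\ell$, so it is smaller. If $c$ lies in the new $\mathcal V$, then \eqref{eq:rec} shows that $v_\ell(c)$ is even. Hence $c$ lies in the old $\mathcal V$.
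\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{thm:crit}]
Take the datum of Proposition \ref{prop:datum}, and apply Proposition \ref{prop:primes} with $q=q_3$. We take $(u,v)$ so close to the datum that, for $p\in S$, the groups $W_p,W'_p$ and the square classes of the five forms are those of the datum. Let $E=E_{u,v}$.

The five forms are positive at $(u,v)$. So for $c\in\Z_S^\times$, reciprocity gives
$$\leg c{p_1}=[c,u],\quad\leg c{p_2}=[c,v],\quad\leg c{p_3}=[c,u+v],\quad\leg c{p_4}=[c,L],\quad\leg c{rr'}=[c,Q].$$
In particular $\leg{q_3}r=\leg{q_3}{r'}=-1$. By (2) and \eqref{eq:values}, $A$ is a non-residue modulo $p_3$. From \eqref{eq:AB} and Lemma \ref{lem:local} we obtain the following local conditions outside $S$:
\begin{itemize}
\item $W_p=1$ for $p=p_1,r,r'$, and $W'_{p_4}=1$;
\item $W_{p_2}=\langle B\rangle$ and $W'_{p_2}=\langle B'\rangle$;
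\item at every other prime, including $p_3$, all classes in $W_p$ and $W'_p$ have even valuation.
\end{itemize}

Let $d\in\Sel_+$. After multiplying by $B$ if necessary, we have $d=c\,p_4^i$ with $c$ a positive $S$-unit and $i\in\{0,1\}$. By (3), the product formula for $(d,q_1)_p$ reduces to $\leg{q_1}{p_4}^i=1$, so $i=0$. Now $c$ is a square modulo $p_1$, $p_2$, $r$ and $r'$. Hence $c\in\mathcal V=\langle q_3\rangle$. As $q_3$ is not a square modulo $r$, we get $c=1$. Thus $\Sel_+=\langle B\rangle$.

Let $d\in\Sel'_f$. After multiplying by $B'$ if necessary, $d$ is a square at $p_2$ and at $p_4$. Outside $S$ it can have odd valuation only at $p_1,r,r'$. By (5), the product formula for $(q_3,d)_p$ shows that $v_r(d)\equiv v_{r'}(d)\pmod2$. Hence
$$d=c\,(-Q)^jp_1^i,\qquad c\in\Z_S^\times,\quad i,j\in\{0,1\}.$$
By (4), the product formula for $(q_2,d)_p$ gives $i=0$. The number $-Q$ is a square modulo $p_2$ because $Q(1,0)=-64$, and it is a square modulo $p_4$ by \eqref{eq:values}. So $c$ is a square modulo both primes. Hence $(c,j)\in\mathcal V'$, and $d=1$. Thus $\Sel'_f=\langle B'\rangle$.

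Finally, $B$ and $B'$ have odd valuation at $p_2$, so they are not squares. Proposition \ref{prop:egg} gives a rational point of $E$ with $x<0$, and Proposition \ref{prop:pos} shows that $n$ is representable.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:rat}]
Theorem \ref{thm:rat} follows from Theorem \ref{thm:crit} and Proposition \ref{prop:star}(1).

The integers in (a) and (b) are not representable, by Theorems \ref{thm:BT} and \ref{thm:obs}. The integer $16$ is represented by $(1,1,1,1)$. Let $n>16$ be an integer outside (a) and (b). Then $n(n-4)=(n-2)^2-4$ is not a square, so it suffices to check $(*)$.

If neither $n$ nor $n-4$ is a square, or if $n$ is odd, we use case (1) or (2) of Proposition \ref{prop:star}. Otherwise $n=16m^2+4$ or $n=16m^2$ with $m$ odd, because $n$ is not in (a). These are covered by cases (3) and (4).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:k}]
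The case $n=k^2$ is trivial, so let $n>k^2$. For $t>0$ put
$$m(t)=\frac{t(n-1-t)}{1+t}.$$
If $x_1,\dots,x_{k-1}$ represent $m(t)$, then adjoining $x_k=(x_1+\dots+x_{k-1})/t$ gives a representation of $n$. Since $m(\sqrt n-1)=(\sqrt n-1)^2$, we have $m(t)>(k-1)^2$ on an open interval. By induction it is therefore enough to treat $k=5$.

Take two odd primes $p,p'$ at which $n$ and $n-1$ are units. Choose a rational $t$ in the interval with $v_p(1+t)=v_{p'}(t)=1$, and let $m=m(t)$. Then $v_p(m)=v_p(m-4)=-1$ and $v_{p'}(m(m-4))=1$. So Theorem \ref{thm:rat} applies to $m$.
\end{proof}

\section{Further remarks}

\begin{example}
For $n=20$, the point $(\beta,\lambda,\mu)=(3/5,2/3,1/3)$ lies on $H$. It belongs to the fibre $T=51/5$ and has $\xi=-128/25$. Proposition \ref{prop:H} turns it into the solution $(1,3,3,3)$. The $2$-adic points in Proposition \ref{prop:star}(3) are deformations of this point.
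\end{example}

\begin{remark}
The formulas of Section 3 come from products of the matrices $\left(\begin{smallmatrix}1&x_i\\ t/x_i&1\end{smallmatrix}\right)$. Such products are familiar as the monodromy of the discrete bicycle transformation of a polygon \cite{TaTs}. The upper right entry of the product of the four matrices is proportional to $1+\beta t$. If the polygon is closed by a fifth matrix with off-diagonal entries $-\sum x_i$ and $-t\sum x_i^{-1}$, that entry becomes proportional to $t(t+T)$.
\end{remark}

\begin{remark}
Theorem \ref{thm:conv} is used only in Proposition \ref{prop:egg}. For each $n$ in Theorem \ref{thm:crit} with $n(n-16)$ not a square, the rest of the argument produces a single elliptic curve over $\Q$, of $2^\infty$-Selmer corank at most one, such that the finiteness of its Tate--Shafarevich group implies that $n$ is representable. The proof gives no bound for the size of the smallest positive solution.
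\end{remark}

\end{document}
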